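\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Symmetric presentations of homotopy groups]{Symmetric presentations
of the first nonstable\\ homotopy groups of the unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
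For each $n\ge2$ we construct a smooth generator $f$ of
$\pi_{2n}\SU(n)\approx\Z_{n!}$ and $n!$ rotations of $\Sph^{2n}$ such that the
$n!$ rotated copies of $f$ commute and multiply to the identity matrix at every
point. P\"uttmann and Rigas had obtained a relation of this kind among $n$
homotopic maps, each representing $(n-1)!$ times a generator. For an element of
order $N$ in any higher homotopy group of any compact connected Lie group we
show that $2N$ rotated copies suffice. The factor $2$ cannot be dropped in
general.
\end{abstract}

\maketitle

\section*{Introduction}
By a theorem of Bott \cite{bott}, the first nonstable homotopy group
$\pi_{2n}\SU(n)$ is cyclic of order $n!$. Homotopy classes of maps into a Lie
group are added by multiplying their values. One may therefore hope to see the
number $n!$ in an identity between matrix valued maps that holds exactly, and
not just up to homotopy.

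P\"uttmann and Rigas \cite[Theorem~3.2]{pr} found such an identity. They gave
$n$ homotopic maps $\Sph^{2n}\to\SU(n)$ that commute and have product $1$.
Each of them represents $(n-1)!$ times a generator. Thus the identity displays
the factor $n$ of $n!$, while the factor $(n-1)!$ enters as a mapping degree.
The maps are generators only for $n=2$. This case was later used by
P\"uttmann \cite{p} in his null-homotopy of the twelfth power of the
quaternionic commutator. We know of no strengthening of the theorem in the
literature.

Our main result (Theorem~\ref{t:main}) displays the full order. \emph{For every
$n\ge2$ there are a smooth map $f:\Sph^{2n}\to\SU(n)$ that generates
$\pi_{2n}\SU(n)$ and rotations $R_1,\dots,R_{n!}$ of $\Sph^{2n}$ such that the
maps $f\circ R_k$ commute and
\[
  f(R_1x)\,f(R_2x)\cdots f(R_{n!}x)=1\qquad\text{for all $x\in\Sph^{2n}$.}
\]}%
So the factors are generators, they are congruent to each other, and their
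number is the smallest possible. Multiplying them in $n$ blocks of equal size
gives maps with all the properties listed in the theorem of P\"uttmann and
Rigas. It is the congruence that makes the problem rigid. For a generic tuple
of rotations there is not even a nonconstant real function whose rotated copies
have constant sum \cite[Theorem~1.1]{cgp}. We also show that the rotations
above cannot be the successive powers of one rotation if $n\ge4$, and that
they cannot form a group if $n\ge8$.

The construction is not confined to the unitary groups. An element of order
$N$ in any higher homotopy group of a compact connected Lie group satisfies
such a relation with $2N$ rotations (Theorem~\ref{t:general}), and there is
an example for which $2N$ are needed. If $N\ge3$ and diffeomorphisms are
admitted in place of rotations, then $N$ factors always suffice.

The idea is to cut a homotopy into finitely many steps inside abelian groups of
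maps, and to lay out these steps along an orbit of a free product of two finite
rotation groups. This yields $2N$ factors. For $\SU(n)$ we save the factor $2$
with the help of a map that is inverted by a half-turn and is detected by
equivariant $K$-theory. The rotations are explicit. The map $f$, however, is
assembled from a homotopy, and in contrast to \cite{pr} we do not obtain a
closed formula for it.

\smallskip

In what follows, $G$ is a compact connected Lie group with Lie algebra $\g$,
and $r\ge2$. We regard $\pi_r(G)$ as the group of free homotopy classes $[f]$
and write it additively. Products, powers and inverses of maps into $G$ are
taken pointwise, and maps \emph{commute} if their values at each point do.
A \emph{symmetric presentation of length $N$} of $\alpha\in\pi_r(G)$ consists
of a smooth map $f$ with $[f]=\alpha$ and rotations
$R_1,\dots,R_N\in\SO(r+1)$ such that the maps $f\circ R_k$ commute and have
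product~$1$. Since $\SO(r+1)$ is connected, the length is a multiple of the
order of~$\alpha$.

\medskip

\section{Deformations by commuting factors}
\label{s:chains}
\subsection{Neighbouring maps}
Let $B$ be the open unit ball in $\R^r$. For $J\in G$ let $\M_J$ be the set of
smooth maps $\R^r\to G$ that equal $J$ outside a compact subset of $B$. Each
$u\in\M_J$ has a class $[u]\in\pi_r(G)$. We call $u,u'\in\M_J$
\emph{neighbours} if
\[
  u'=u\exp\xi\quad\text{and}\quad \Ad(u)\xi=\xi
\]
for a smooth map $\xi:\R^r\to\g$ with compact support in $B$. This relation is
symmetric. The last step in the following proof is the fragmentation argument
familiar from diffeomorphism groups \cite{banyaga}.

\begin{lem}
\label{l:chain}
Any two elements of $\M_J$ with the same class are joined by a finite chain of
neighbours.
\end{lem}

\begin{proof}
Fix $g\in G$ and choose $X\in\g$ with $\exp X=g$. Let $\mathfrak z$ be the
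fixed space of $\Ad(g)$ and $\mathfrak z^\perp$ its complement with respect to
an invariant inner product. The map
\[
  \mathfrak z^\perp\times\mathfrak z\to G,\qquad
  (Y,Z)\mapsto h=\exp(Y)\,g\exp(Z)\exp(-Y)
\]
has the invertible differential $(Y,Z)\mapsto(\Ad(g^{-1})-1)Y+Z$ at the origin.
Hence $\xi_1(h)=\Ad(\exp Y)Z$ and $\xi_2(h)=\Ad(\exp Y)X$ are smooth functions
of $h$ on an open neighbourhood $U_g$ of $g$. They satisfy
\[
  \Ad(h)\xi_1(h)=\xi_1(h),\qquad h\exp(-\xi_1(h))=\exp\xi_2(h).
\]

Now suppose that $u,u'\in\M_J$ agree outside a compact subset $K$ of an open
set $O\subset B$, and that both map $O$ into the same $U_g$. Choose smooth
functions $\chi_1,\chi_2$ with compact support in $O$ such that $\chi_2=1$ on
$K$ and $\chi_1=1$ on the support of $\chi_2$. Then
\[
  u,\qquad u_1=u\exp(-\chi_1\xi_1(u)),\qquad u_2=u_1\exp(-\chi_2\xi_2(u))
\]
is a chain of neighbours, and $u_2=1$ on $K$. The value $u_2(x)$ depends only on
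$x$ and $u(x)$. So the same procedure leads from $u'$ to the same map $u_2$,
and $u$ and $u'$ are joined by a chain.

Finally, two elements of $\M_J$ with the same class are connected by a smooth
homotopy $H:\R^r\times[0,1]\to G$ with $H(x,t)=J$ for $x$ outside a compact set
$K_0\subset B$. Choose $\delta>0$ and open sets $O_1,\dots,O_k\subset B$
covering $K_0$ such that each set $H(O_i\times[t,t+\delta])$ lies in some $U_g$.
Choose smooth $\chi_i\ge0$ with compact support in $O_i$ whose sum is at most
$1$ and equals $1$ on $K_0$. The maps
\[
  x\mapsto H\bigl(x,\,t+\delta(\chi_1+\dots+\chi_i)(x)\bigr),\qquad 0\le i\le k,
\]
lead from $H(\cdot,t)$ to $H(\cdot,t+\delta)$, and the previous paragraph
applies to any two consecutive ones.
\end{proof}

\subsection{Extracting roots}
Two neighbours differ by a factor that has roots of all orders. We use this in
the following form.

\begin{cor}
\label{c:roots}
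Let $\alpha\in\pi_r(G)$, $m\ge1$, and $u\in\M_J$ with $[u]=m\alpha$. There are
maps $u_0,\dots,u_\ell\in\M_J$ and $w_0,\dots,w_{\ell-1}\in\M_1$ such that
$u_0=u$, $u_\ell=J$, each $w_j$ commutes with $u_j$ and $u_{j+1}$, and
\[
  u_j=w_j^m\,u_{j+1},\qquad [w_0]+\dots+[w_{\ell-1}]=\alpha.
\]
\end{cor}

\begin{proof}
Write $J=\exp X$ and put $v=\exp(\chi X)$, where the smooth function $\chi$
vanishes on a small ball in $B$ and equals $1$ outside a compact subset of $B$.
Then $v\in\M_J$ and $[v]=0$. Represent $\alpha$ by a map $\phi\in\M_1$ that
equals $1$ outside the small ball. Then $\phi$ commutes with $v$, and
$[\phi^mv]=[u]$. Join $u$ to $\phi^mv$ by a chain of neighbours, pass from
$\phi^mv$ to $v$, and join $v$ to $J$ by a chain of neighbours. In the middle
step take $w_j=\phi$. In a step $u_{j+1}=u_j\exp\xi$ take the null-homotopic
map $w_j=\exp(-\xi/m)$.
\end{proof}

\medskip

\section{Rotated copies of a map}
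\label{s:copies}
\subsection{Two rotations}
A \emph{half-turn} is a rotation $\iota$ of $\Sph^r$ of order $2$ that has a
fixed point. Given $\iota$, choose orthonormal vectors $x_0,x_1,x_2$ with
$\iota x_0=x_0$, $\iota x_1=-x_1$ and $\iota x_2=-x_2$. For $m\ge1$ let $\tau$
rotate their span through the angle $\frac{2\pi}{m+1}$ about the axis
$(\cos1)\,x_0+(\sin1)\,x_1$, and let $\tau$ fix the orthogonal complement.
Denote by $\Gamma$ the group generated by $\iota$ and $\tau$.

Free products of rotation groups go back to Hausdorff \cite{hausdorff}, and the
transcendence argument below is well known (compare \cite{rs}).

\begin{lem}
\label{l:free}
The group $\Gamma$ is the free product $\Z_2*\Z_{m+1}$, and the isotropy group
of $x_0$ is $\{1,\iota\}$.
\end{lem}

\begin{proof}
We show that the free product acts faithfully on the span of $x_0,x_1,x_2$.
Every element is conjugate to an element of one of the factors or to a word
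$\iota\tau^{k_1}\cdots\iota\tau^{k_s}$ with $s\ge1$ and $1\le k_j\le m$.
The rotation $\iota\tau^k$ is represented by the unit quaternion
\[
  \cos\vartheta_k\,\mathbf i-\sin\vartheta_k\,e^{-t\mathbf k},\qquad
  \vartheta_k=\tfrac{\pi k}{m+1},\quad t=1.
\]
The real part of a product of $s$ such quaternions is a trigonometric
polynomial in $t$ with algebraic coefficients. Its term of highest degree is
$\prod_j(-\sin\vartheta_{k_j})\cos st\neq0$. Since $e^{\sqrt{-1}}$ is
transcendental, its value at $t=1$ is not $\pm1$. So the word acts nontrivially.

An element that fixes $x_0$ commutes with $\iota$ on this span, and hence in the
free product. The centralizer of $\iota$ in the free product is $\{1,\iota\}$.
\end{proof}

\subsection{A tree}
We call the orbits of $\tau$ in $\Gamma x_0$ \emph{nodes}. By
Lemma~\ref{l:free}, each node has $m+1$ points, and exactly one of them has the
form
\[
  y=\iota\tau^{i_k}\cdots\iota\tau^{i_1}x_0,\qquad k\ge0,\quad 1\le i_j\le m.
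\]
The exponents are determined by $y$. We call $y$ the \emph{entry} and $k$ the
\emph{depth} of the node. The half-turn exchanges the other points $\tau^iy$
of the node with the entries of $m$ nodes of depth $k+1$. Thus the nodes form
a rooted tree. Put $\gamma_j=(\iota\tau)^j$. The nodes with the entries
$\gamma_jx_0$, $j\ge0$, form a ray in this tree.

Define $\theta:\Gamma x_0\to\Z$ by induction on the depth. Start with
$\theta(x_0)=1$, and for each entry $y$ put
\begin{gather*}
  \theta(\tau y)=-\theta(y),\qquad \theta(\tau^iy)=0\quad(2\le i\le m),\\
  \theta(\iota\tau^iy)=2-\theta(\tau^iy)\quad(1\le i\le m).
\end{gather*}
Then $\theta+\theta\circ\iota=2$, the sum of $\theta$ over each node vanishes,
and $\theta$ is odd precisely at the points $\gamma_jx_0$ and $\tau\gamma_jx_0$.

\subsection{The construction}
We now place the maps of Corollary~\ref{c:roots} along the ray.

\begin{thm}
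\label{t:construction}
Let $\alpha\in\pi_r(G)$ and $m\ge1$. Suppose that $m\alpha$ is represented by a
smooth map $\kappa$ with $\kappa\circ\iota=\kappa^{-1}$ for a half-turn
$\iota$. Then $\alpha$ has a symmetric presentation of length $2m$ whose
rotations are $\tau^i$ and $\tau^i\iota$ for $1\le i\le m$.
\end{thm}

\begin{proof}
We shall construct smooth maps $g,w:\Sph^r\to G$ with the following properties,
where $A(x)=\{w(x),g(x),g(\tau x),\dots,g(\tau^mx)\}$:
\begin{enumerate}
\item[(a)] $g\circ\iota=g^{-1}$ and $w\circ\tau=w$;
\item[(b)] for each $x$, the elements of $A(x)\cup A(\iota x)$ commute;
\item[(c)] $w(x)^m=g(x)g(\tau x)\cdots g(\tau^mx)$;
\item[(d)] $[g]=m\alpha$ and $[w]=(m+1)\alpha$.
\end{enumerate}
Then $f=wg^{-1}$ represents $\alpha$, the values $f(\tau^ix)$ and
$f(\tau^i\iota x)$ commute, and
\[
  \prod_{i=1}^m f(\tau^ix)=w(x)^m\prod_{i=1}^m g(\tau^ix)^{-1}=g(x).
\]
So the product of all $2m$ values is $g(x)g(\iota x)=1$, as required.

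\smallskip
\emph{The chain.} Identify $\R^r$ with the tangent space at $x_0$, so that
$\iota$ acts on $\R^r$. Let $q:\R^r\to\Sph^r$ be a smooth radial collapse map of
degree one that sends $0$ to $x_0$ and everything outside a compact subset of
$B$ to $-x_0$. It commutes with $\iota$. The element $J=\kappa(-x_0)$ satisfies
$J^2=1$. Apply Corollary~\ref{c:roots} to $u_0=\kappa\circ q\in\M_J$ and note
that $u_0\circ\iota=u_0^{-1}$. By repeating terms of the chain we arrange that
$w_j$ is the constant map $1$ for all even $j$. We also set $u_{\ell+1}=J$ and
$w_\ell=1$.

\smallskip
\emph{The background.} Let $Y$ consist of the points in the nodes of depth at
most $\ell$ and their images under $\iota$. Surround the points of $Y$ by
disjoint closed round discs of the same small radius. Let $D$ be the disc around
$x_0$, and identify it with $\bar B$ by rescaled normal coordinates. Choose a
smooth function $\Theta:\Sph^r\to\R$ that equals $\theta(y)$ on the disc around
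each $y\in Y$. Replacing $\Theta$ by $1+\frac12(\Theta-\Theta\circ\iota)$, we
obtain in addition $\Theta+\Theta\circ\iota=2$. Write $J=\exp X$ and put
\[
  g^\circ=\exp(\Theta X),\qquad
  w^\circ=\exp\Bigl(\frac1m\sum_{i=0}^m(\Theta\circ\tau^i)\,X\Bigr).
\]
These maps are null-homotopic and satisfy (a), (b) and (c). On the discs that
belong to nodes of depth at most $\ell$ we have $w^\circ=1$. Among these discs,
$g^\circ=J$ on $\gamma_jD$ and $\tau\gamma_jD$, and $g^\circ=1$ on all others.

\smallskip
\emph{The modification.} For $0\le j\le\ell$, $0\le i\le m$ and $z\in D$ put
\[
  g(\gamma_jz)=u_j(z),\qquad g(\tau\gamma_jz)=u_{j+1}(z)^{-1},\qquad
  w(\tau^i\gamma_jz)=w_j(z).
\]
Everywhere else let $g=g^\circ$ and $w=w^\circ$. The changes take place in the
interiors of the discs, and nothing is changed for $j=\ell$. The maps $g$ and
$w$ are smooth. Property (a) follows from $\iota\tau\gamma_j=\gamma_{j+1}$ and
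$u_0\circ\iota=u_0^{-1}$. Property (c) follows from $u_ju_{j+1}^{-1}=w_j^m$.
Each modification adds its class to that of the map, so
\[
  [g]=\sum_{j<\ell}\bigl([u_j]-[u_{j+1}]\bigr)=m\alpha,\qquad
  [w]=(m+1)\sum_{j<\ell}[w_j]=(m+1)\alpha.
\]

It remains to check (b). If neither $x$ nor $\iota x$ lies in a disc
$\tau^i\gamma_jD$ with $j<\ell$, then all the elements in question lie in
$\exp(\R X)$. By symmetry we may therefore assume that $x=\tau^i\gamma_jz$
with $j<\ell$ and $z\in D$. Then $A(x)$ lies in the abelian group generated by
$u_{j+1}(z)$ and $w_j(z)$. There are four cases.

If $i\ge2$, then $\iota x$ lies in a disc of a node of depth $j+1$ off the ray,
and $A(\iota x)=\{1\}$.

If $i=1$, then $\iota x=\gamma_{j+1}z$, and $A(\iota x)$ lies in the abelian
group generated by $u_{j+1}(z)$ and $w_{j+1}(z)$. One of $w_j$ and $w_{j+1}$ is
trivial. Hence one of the two abelian groups contains the other.

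If $i=0$ and $j>0$, then $\iota x=\tau\gamma_{j-1}z$. This is the previous case
with $x$ and $\iota x$ exchanged.

If $i=j=0$, then $w_0=1$ and $u_1=u_0$, so both sets consist of powers of
$u_0(z)$.
\end{proof}

\medskip

\section{Maps that are inverted by a rotation}
\label{s:inverted}
Let $n\ge2$, and let $R$ be a rotation of $\Sph^{2n}$ whose order is a power of
$2$. We can regard $\Sph^{2n}$ as the one-point compactification of $V=\C^n$ in
such a way that $R$ acts unitarily. Write $V=\C^d\oplus W$, where $\C^d$ is the
fixed space of $R$, and put
\[
  \lambda(R)=\det\nolimits_{\C}(1-R|_W)\neq0.
\]
This number lies in a field generated by a root of unity whose order is a power
of~$2$. We denote by $\abs{\cdot}_2$ the unique extension of the $2$-adic
absolute value to this field.

Let $f:\Sph^{2n}\to\U(k)$ satisfy $f\circ R=f^{-1}$. On the fixed sphere
$\Sph^{2d}$ we have $f^2=1$. So over $\Sph^{2d}$ the trivial bundle splits into
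the eigenbundles $E_+$ and $E_-$ of $f$. We denote by
\[
  e(f,R)\in\tilde K(\Sph^{2d})\approx\Z
\]
the reduced class of $E_-$. Its sign will play no role. For $d=0$ it is the
difference of the ranks of $E_-$ at the two fixed points. Recall that a bundle
of rank less than $d$ over $\Sph^{2d}$ is stably trivial, because the Chern
class $c_d$ is injective on $\tilde K(\Sph^{2d})$. Hence
\begin{equation}
\label{e:rank}
  e(f,R)\ne0\quad\text{implies}\quad 2d\le k.
\end{equation}

We shall use the equivariant Thom isomorphisms of Atiyah \cite{atiyah}. For a
finite group $\Lambda$ acting unitarily on $V$, the group
$\tilde K_\Lambda(\Sph^{2n})$ is a free module over the representation ring
$R(\Lambda)$ on a Thom class $t_V$. If $2n=8$ and the action lifts to
$\Spin(8)$, then $\widetilde{KO}_\Lambda(\Sph^8)$ is a free module over
$RO(\Lambda)$ on a Thom class whose complexification is a unit multiple
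of~$t_V$.

\begin{prp}
\label{p:criterion}
Let $R$ be as above and $f\circ R=f^{-1}$. Suppose that either
\begin{enumerate}
\item[(i)] $f$ is a map $\Sph^{2n}\to\SU(n)$, or
\item[(ii)] $f$ is a map $\Sph^8\to\SO(k)$ with $k\ge10$.
\end{enumerate}
Then $f$ is not null-homotopic if and only if
$\abs{e(f,R)}_2=\abs{\lambda(R)}_2$.
\end{prp}

\begin{proof}
Let $M$ be twice the order of $R$. Let $\Lambda$ be a cyclic group of order $M$
whose generator $s$ acts on $V$ by $R$. This action lifts to $\Spin(2n)$. The
formula $s(x,v)=(Rx,f(x)v)$ turns the trivial bundle into a $\Lambda$-bundle
$E$. With $E_\infty$ the fibre at infinity we have
\[
  [E]-[E_\infty]=a\,t_V,\qquad a\in R(\Lambda).
\]
Since $s^2(x,v)=(R^2x,v)$, the element $a$ restricts to zero on the subgroup
generated by $s^2$. Hence $a=(1-\sigma)b$, where $\sigma$ is the character with
$\sigma(s)=-1$ and $b\in R(\Lambda)$. It follows that
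$\det a=\sigma^{\dim b}$.

Over the fixed sphere we have $E=E_+\oplus\sigma E_-$, and $t_V$ restricts to
$\sum_i(-1)^i\bigwedge^iW$ times the Bott class. With $e=e(f,R)$ we get
\begin{equation}
\label{e:fixed}
  a\cdot\sum\nolimits_i(-1)^i\textstyle\bigwedge^iW=e\,(\sigma-1).
\end{equation}
Evaluating characters at $s$ gives $b(s)\lambda(R)=-e$. Every root of unity
whose order is a power of $2$ is congruent to $1$ modulo the prime above $2$.
So $\abs{b(s)}_2=1$ if and only if $\dim b$ is odd. Thus
$\abs e_2=\abs{\lambda(R)}_2$ is equivalent to $\det a\ne1$. We have to show
that $\det a=1$ if and only if $[f]=0$.

\smallskip
(i) Let $L=\Sph^1\cup_Me^2$ be the Moore complex with fundamental group
$\Lambda$, and let $\tilde L$ be its universal covering. The real vector bundle
$\tilde L\times_\Lambda V$ is a spin bundle over a $2$-complex and therefore
trivial. So $E'=\tilde L\times_\Lambda E$ is an $\SU(n)$-bundle over
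$L\times\Sph^{2n}$. It is trivial over $L\vee\Sph^{2n}$, and thus it is the
pull-back of a bundle $F$ of rank $n$ over
\[
  P=L\wedge\Sph^{2n}=\Sph^{2n+1}\cup_Me^{2n+2}.
\]
Over $\Sph^1\times\Sph^{2n}$, the bundle $E'$ is the mapping torus of
$(x,v)\mapsto(Rx,f(x)v)$. Hence $F$ is trivial over $\Sph^{2n+1}$ if and only if
$[f]=0$.

The reduced class of $F$ corresponds under Bott periodicity to a unit multiple
of the class in $\tilde K(L)$ that is associated with $a$. The first Chern
class identifies $\tilde K(L)$ with
$H^2(L)\approx\mathrm{Hom}(\Lambda,\U(1))$. So $F$ is stably trivial if and
only if $\det a=1$.

If $F$ is trivial over $\Sph^{2n+1}$, then it is the pull-back of a bundle of
rank $n$ over $\Sph^{2n+2}$, and so it is stably trivial. Conversely, if $F$ is
stably trivial, its classifying map lifts to a map $P\to\U/\U(n)$. The class of
this lift on $\Sph^{2n+1}$ is annihilated by $M$. It vanishes because
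$\pi_{2n+1}(\U/\U(n))\approx\Z$. Hence $F$ is trivial over $\Sph^{2n+1}$.

\smallskip
(ii) Now $E$ is the complexification of a real $\Lambda$-bundle, whose reduced
class is $a_\R\in RO(\Lambda)$ times the real Thom class. The complexification
of $a_\R$ is a unit multiple of $a$. As $\dim a=0$, we get
$\det a_\R=\det a$. Pass to the mapping torus as before. The class of $f$ in
the stable group $\pi_8\SO(k)$ becomes the element of
\[
  \widetilde{KO}(\Sph^1\wedge\Sph^8)\approx\widetilde{KO}(\Sph^1)\approx\Z_2
\]
given by the virtual bundle over the circle with monodromy $a_\R(s)$. This
element vanishes if and only if $\det a_\R=1$.
\end{proof}

The assumption on the order of $R$ is harmless.

\begin{lem}
\label{l:order}
If $g\circ R^4=g$ for a continuous map $g$ and an arbitrary rotation $R$, then
there is a rotation $R'$, whose order is a power of $2$, with
$g\circ R'^{\,i}=g\circ R^i$ for all $i$.
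\end{lem}

\begin{proof}
The closure $K$ of the group generated by $R^4$ leaves $g$ invariant. It is an
open subgroup of the closure of the group generated by $R$, which is a compact
abelian Lie group. So the coset $RK$ contains an element $R''$ of finite order
$2^jt$ with $t$ odd. Since $t^2\equiv1$ modulo $4$, the power
$R'=R''^{\,t^2}$ also lies in $RK$.
\end{proof}

We can now produce the map that is needed in Theorem~\ref{t:construction}.
Let $\iota$ be the half-turn of $\Sph^{2n}$ that acts on $V=\C^n$ by
$\diag(1,-1,\dots,-1)$. Its fixed set is $\Sph^2$, and
$\lambda(\iota)=2^{n-1}$.

\begin{prp}
\label{p:kappa}
For $n\ge3$, the element of order $2$ in $\pi_{2n}\SU(n)$ is represented by a
smooth map $\kappa$ with $\kappa\circ\iota=\kappa^{-1}$.
\end{prp}

\begin{proof}
Let $\Z_2$ act by $\iota$, and let $\sigma$ be its nontrivial character. Choose
a hermitian $\Z_2$-bundle $E$ with $[E]-[E_\infty]=(1-\sigma)t_V$. The
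underlying bundle is stably trivial. After adding a representation of $\Z_2$
we may assume that it is trivial. In a unitary trivialization the action has the
form $(x,v)\mapsto(\iota x,f(x)v)$, where $f:\Sph^{2n}\to\U(k)$ satisfies
$f\circ\iota=f^{-1}$. Formula \eqref{e:fixed} reads
$(1-\sigma)^n=e(\sigma-1)$, so $e(f,\iota)=-2^{n-1}$. We may also assume that
the rank $l$ of $E_-$ satisfies $l\ge2$ and $k-l\ge n-2$.

We deform $f$ through equivariant maps, where $\Z_2$ acts on $\U(k)$ by
inversion. Such deformations do not change $e(f,\iota)$. Let $J_0\in\U(k-n)$
be diagonal with $l-2$ entries $-1$ and all other diagonal entries $1$. The
subspace $Q=\U(n)\times\{J_0\}$ of $\U(k)$ is invariant under inversion.

The map $f$ sends $\Sph^2$ into a conjugacy class of involutions, namely the
Grassmannian of $l$-planes in $\C^k$. This class meets $Q$ in the Grassmannian
of $2$-planes in $\C^n$. As $n\ge3$, the inclusion of Grassmannians is an
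isomorphism on $\pi_2$. So we can deform $f|_{\Sph^2}$ within the conjugacy
class into $Q$, and extend the deformation equivariantly to $\Sph^{2n}$.

The sphere $\Sph^{2n}$ arises from $\Sph^2$ by attaching pairs of cells of
dimension at most $2n$ that are exchanged by $\iota$. The pair $(\U(k),Q)$ is
$2n$-connected. By induction over the cells we push one cell of each pair into
$Q$, and we move the other one by symmetry. The result is a map
$f':\Sph^{2n}\to\U(n)$ with $f'\circ\iota=f'^{-1}$ and
$e(f',\iota)=-2^{n-1}$.

On $\Sph^2$ we have $\det f'=1$. Write $\det f'=e^{i\beta}$ with a continuous
real function $\beta$ that vanishes on $\Sph^2$. The function
$\beta+\beta\circ\iota$ takes values in $2\pi\Z$ and hence vanishes. Therefore
$\kappa=e^{-i\beta/n}f'$ maps into $\SU(n)$, satisfies
$\kappa\circ\iota=\kappa^{-1}$, and agrees with $f'$ on $\Sph^2$. By
Proposition~\ref{p:criterion} it is not null-homotopic, and clearly
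$2[\kappa]=0$. Finally, $\kappa$ is equivariantly homotopic to a smooth map
\cite[Theorem~VI.4.2]{bredon}.
\end{proof}

\medskip

\section{The first nonstable homotopy groups $\pi_{2n}\SU(n)\approx\Z_{n!}$}
\label{s:main}
The last two sections combine to give the main result.

\begin{thm}
\label{t:main}
Let $n\ge2$. Every element of even order $N$ in $\pi_{2n}\SU(n)$ has a
symmetric presentation of length $N$. In particular, every generator is
represented by a smooth map $f$ for which $n!$ rotated copies
$f\circ R_1,\dots,f\circ R_{n!}$ commute and have product~$1$.
\end{thm}

\begin{proof}
Let $n\ge3$, and let $\alpha$ have order $N=2m$. Then $m\alpha$ is the unique
element of order $2$. By Proposition~\ref{p:kappa} we can apply
Theorem~\ref{t:construction}.

For $n=2$ the maps of \cite[Theorem~3.2]{pr} already have the required form.
In terms of unit quaternions, the generator is
\[
  f(t,z)=z\,e^{\mathbf it}z^{-1},\qquad t\in[0,\pi],\quad z\in\Sph^3,
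\]
where $(t,z)$ are polar coordinates on $\Sph^4$. The rotation
$(t,z)\mapsto(t,z\mathbf j)$ takes $f$ to $f^{-1}$.
\end{proof}

For $n\ge3$ the rotations are the $n!$ distinct elements $\tau^i$ and
$\tau^i\iota$, $1\le i\le n!/2$, where $\tau$ has order $n!/2+1$. They
generate an infinite group. It is natural to ask whether a finite group of
order $n!$ could be used instead. The fixed point criterion rules this out for
all large $n$.

\begin{lem}
\label{l:four}
Let $g:\Sph^{2n}\to\SU(n)$ and a rotation $R$ be such that the maps
$g_i=g\circ R^i$, $0\le i\le3$, commute and have product $1$. Then $2[g]=0$.
\end{lem}

\begin{proof}
Composing the relation with $R$ shows that $g\circ R^4=g$. By
Lemma~\ref{l:order} we may assume that the order of $R$ is a power of $2$. The
maps $h=g_0g_2$ and $h'=g_0g_1$ represent $2[g]$ and satisfy
\[
  h\circ R=h^{-1},\qquad h'\circ R^2=h'^{-1}.
\]
They agree on the fixed sphere of $R$. If $2[g]\ne0$, then
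Proposition~\ref{p:criterion} gives
\[
  \abs{e(h,R)}_2=\abs{\lambda(R)}_2,\qquad
  \abs{e(h',R^2)}_2=\abs{\lambda(R^2)}_2 .
\]
In particular $e(h,R)\ne0$, and $W\ne0$ by \eqref{e:rank}. If the fixed sphere
of $R^2$ were larger than that of $R$, then the eigenbundles of $h$ would
extend to a sphere of larger dimension, and $e(h,R)$ would vanish. So the two
fixed spheres coincide. Thus $e(h,R)=e(h',R^2)$ and
$\lambda(R^2)=\lambda(R)\det(1+R|_W)$. But $\abs{1+\zeta}_2<1$ for each
eigenvalue $\zeta$ of $R|_W$. This contradicts the two equations above.
\end{proof}

\begin{prp}
\label{p:nogroup}
Consider a symmetric presentation of length $n!$ of a generator of
$\pi_{2n}\SU(n)$. If $n\ge4$, its rotations are not of the form
$1,R,\dots,R^{n!-1}$. If $n\ge8$, they are not the elements of a group of
order $n!$.
\end{prp}

\begin{proof}
For the first claim apply Lemma~\ref{l:four} to the rotation $R^{n!/4}$ and the
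map $g=\prod_{0\le k<n!/4}f\circ R^k$, whose class has order $4$.

Suppose that the rotations form a group of order $n!$. For a subgroup $H$ let
$f_H$ be the product of the maps $f\circ\gamma$, where $\gamma$ runs through
representatives of the cosets $\gamma H$. The class $[f_H]$ has order $\abs H$,
and the maps $f_H\circ h$, $h\in H$, commute and have product $1$. By
Lemma~\ref{l:four} there is no element of order $4$. So a Sylow $2$-subgroup
$S$ is elementary abelian. By Proposition~\ref{p:criterion} and
\eqref{e:rank}, each involution has a fixed sphere $\Sph^{2d}$ with $2d\le n$.

We conclude as in the proof of the Plotkin bound for binary codes. The
stabilizer $H\subset S$ of a common eigenvector has index at most $2$. Let
$\chi$ be the character of $H$ on the orthogonal complement $\R^{2n}$. For
$h\ne1$ we have $-2n\le\chi(h)=4d-2n\le0$. The orthogonality relations give
$\sum\chi(h)\ge0$ and $\sum\chi(h)^2\ge2n\abs H$. Hence
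\[
  2n\abs H\le\sum_{h\in H}\chi(h)\bigl(\chi(h)+2n\bigr)\le8n^2,
\]
and $\abs S\le8n$. But $\abs S=128$ for $n=8,9$, and $\abs S$ at least doubles
when $n$ increases by~$2$. So $\abs S>8n$ for all $n\ge8$.
\end{proof}

\medskip

\section{Other homotopy groups of compact Lie groups}
\label{s:other}
If $N\alpha=0$, then Theorem~\ref{t:construction} applies with $m=N$, the
constant map $\kappa=1$, and any half-turn. This yields the following.

\begin{thm}
\label{t:general}
Let $G$ be a compact connected Lie group and $r\ge2$. Every element of finite
order $N$ in $\pi_r(G)$ has a symmetric presentation of length $2N$. Hence the
minimal length of a symmetric presentation is either $N$ or $2N$.
\end{thm}

Theorem~\ref{t:main} provides examples of the first alternative. The second
one occurs as well. Recall that $\pi_8\Spin(10)\approx\Z_2$, and that
$\pi_8\SU(3)\approx\Z_{12}$ injects into $\pi_8\SU(4)\approx\Z_{24}$
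(see \cite{kervaire} and \cite[Section~4]{pr}).

\begin{prp}
\label{p:sharp}
Let $\alpha_1\in\pi_8\SU(3)$ and $\alpha_2\in\pi_8\Spin(10)$ be the elements of
order~$2$. The element $(\alpha_1,\alpha_2)$ of
$\pi_8(\SU(3)\times\Spin(10))$ has no symmetric presentation of length~$2$.
\end{prp}

\begin{proof}
Such a presentation would give a map $f$ and a rotation $R=R_2R_1^{-1}$ with
$f\circ R=f^{-1}$. By Lemma~\ref{l:order} we may assume that the order of $R$
is a power of $2$. The components of $f$ induce maps
$f_1:\Sph^8\to\SU(3)\subset\SU(4)$ and $f_2:\Sph^8\to\SO(10)$ that are not
null-homotopic. Put $e_i=e(f_i,R)$. Proposition~\ref{p:criterion} gives
\[
  \abs{e_1}_2=\abs{\lambda(R)}_2=\abs{e_2}_2\neq0.
\]
Let $\Sph^{2d}$ be the fixed sphere of $R$. If $d\ge2$, then $e_1=0$ by
\eqref{e:rank}, since $f_1$ takes values in $\U(3)$. If $d=1$, then $e_2=0$,
since the complexification of a real bundle over $\Sph^2$ has $c_1=0$. If
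$d=0$, then $e_1\in\{0,\pm2\}$. On the other hand, an element of $\SO(10)$
that lifts to an element of $\Spin(10)$ with square $1$ has the eigenvalue $-1$
with a multiplicity divisible by $4$. So $4$ divides $e_2$. Each case leads to
a contradiction.
\end{proof}

For $N\ge3$ the factor $2$ disappears if the rotations are replaced by
diffeomorphisms.

\begin{thm}
\label{t:diffeo}
Let $\alpha\in\pi_r(G)$ with $r\ge2$, and let $N\alpha=0$ with $N\ge3$. There
are a smooth map $f$ with $[f]=\alpha$ and diffeomorphisms $h_1,\dots,h_N$ of
$\Sph^r$, isotopic to the identity, such that the maps $f\circ h_k$ commute and
have product~$1$.
\end{thm}

\begin{proof}
Apply Corollary~\ref{c:roots} with $J=1$, $u=1$ and $m=N$. For each $j<\ell$
form the three tuples
\[
  (\underbrace{w_j,\dots,w_j}_{N-1},w_j^{1-N}),\qquad
  (w_j^{N-1},w_j,w_j^{-N}),\qquad (w_j^N,u_{j+1},u_j^{-1}).
\]
Each consists of at most $N$ commuting elements of $\M_1$ with product $1$.
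The map $w_j$ occupies $N$ places. The other places can be matched in pairs
with entries $v$ and $v^{-1}$. For each such pair add $N-1$ tuples
$(v,v^{-1})$. Then fill up all tuples to length $N$ with the constant map $1$.

If there are $K$ tuples, then the $KN$ places are now partitioned into $K$
blocks, each consisting of $N$ places with the same entry. The classes of the
entries of the $K$ blocks add up to $\sum_j[w_j]=\alpha$. The places are the
edges of an $N$-regular bipartite multigraph whose vertices are the tuples and
the blocks. By K\"onig's theorem, this graph is the union of $N$ disjoint
perfect matchings. Number the tuples and the blocks from $1$ to $K$, and regard
the matchings as bijections $p_1,\dots,p_N$ from tuples to blocks.

Choose $K$ disjoint oriented copies $D_1,\dots,D_K$ of $\bar B$ in $\Sph^r$.
Let $f$ be the entry of the $i$-th block on $D_i$, and let $f=1$ elsewhere.
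Since $r\ge2$, there are diffeomorphisms $h_k$, isotopic to the identity, that
carry each $D_i$ to $D_{p_k(i)}$ and respect the parametrizations. On $D_i$ the
maps $f\circ h_k$ are the entries of the $i$-th tuple, and outside the discs
they equal~$1$.
\end{proof}

\begin{rem}
Theorems~\ref{t:main} and~\ref{t:diffeo} together give a relation with exactly
$N$ factors for every element of order $N$ in $\pi_{2n}\SU(n)$. For odd $N>1$
we do not know whether this can be achieved with rotations. Nor do we know an
element of order $N>2$, in any $\pi_r(G)$, for which $2N$ rotations are needed.
\end{rem}

\end{document}
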